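# On the Spherical Symmetry of Static Perfect Fluid Space-Times with Parallel Isobars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluid ball conjecture in arbitrary dimension and without an equation of state. We prove that an isolated static perfect fluid body obeying the Strong Energy Condition is spherically symmetric as soon as the gradient of the lapse is an eigenvector of the Ricci tensor inside the body. No assumption is made on the Weyl, Cotton or Bach tensors, on the topology, or on the size of the pressure. In particular, there are no non-spherical static stars of cohomogeneity one. We obtain the same conclusion for asymptotically anti-de Sitter fluids with round infinity, and for Einstein-type manifolds with round boundary. The main tool is a sharp lower bound for the conformal Laplacian, obtained by integrating a pointwise identity along normal geodesics. We do not remove the eigenvector hypothesis, so the general conjecture is not settled here.

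# Chapter 1. Introduction

## 1.1. Mathematical Settings and Main Results

A *static perfect fluid space-time* (SPFST) is described by a connected Riemannian manifold $(M,g)$ of dimension $m\ge3$ and a function $u>0$ solving

$$
\begin{cases}
i)\ \ \operatorname{Hess}(u)=u\left(\operatorname{Ric}-\dfrac{\mu-p}{m-1}\,g\right),\\[2mm]
ii)\ \ \Delta u=\dfrac{(m-2)\mu+mp}{m-1}\,u,\\[2mm]
iii)\ \ (\mu+p)\nabla u=-u\nabla p .
\end{cases}
\tag{1.1}
$$

Here $\mu=S/2$ is the energy density, $S$ is the scalar curvature and $p$ is the pressure. A cosmological constant is absorbed into $\mu$ and $p$. The only energy condition we use is the following part of the Strong Energy Condition:

$$
(m-2)\mu+mp\ge0. \tag{1.2}
$$

The *fluid ball conjecture* predicts that an isolated solution of (1.1) is spherically symmetric; see [4, 10]. For $m=3$, Avez [2] and Künzle [14] treated the case in which $|\nabla u|$ is a function of $u$. Later, Beig and Simon [5], Lindblom and Masood-ul-Alam [15] and Masood-ul-Alam [16] replaced this hypothesis by assumptions on an equation of state. In higher dimensions, the argument of [21] requires a differential inequality for the equation of state.

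A second line of research, going back to Kobayashi and Obata [13], derives a warped product structure from the vanishing of a conformal curvature tensor. Branca, Colombo, Mastrolia, Mastropietro and Rigoli [7] recently developed it for $\varphi$-static perfect fluids and, more generally, for Einstein-type systems. Their Theorem 1.5 gives a local splitting of the metric under two curvature hypotheses: the radial component of the Bach tensor vanishes, and

$$
\nabla u\ \text{ is an eigenvector of }\operatorname{Ric}\ \text{ at every regular point of }u. \tag{E}
$$

Condition (E) means that $|\nabla u|$ is locally constant on the regular level sets of $u$; see [7, Chapter 4]. Thus these level sets, along which the pressure is constant, are parallel hypersurfaces.

Our aim is to show that, for isolated bodies, the Bach condition can be dropped and the conclusion becomes global. Throughout, the map $\varphi$ of [7] is constant and its potential vanishes.

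**Definition 1.1.** An *isolated static body* is a complete manifold $(M,g)$ without boundary, together with a non-constant function $u>0$ and a decomposition $M=\Omega\cup E$, such that:

- $\Omega$ is a compact connected domain with smooth connected boundary $\Sigma$, $E=\overline{M\setminus\Omega}$, and $u$ is constant on $\Sigma$;
- $g$ and $u$ are smooth on $\Omega$ and on $E$, solve (1.1) on each of them, and are $C^1$ across $\Sigma$;
- $\mu=p=0$ on $E$;
- $E$ has one end, on which $u\to1$ and $g_{ij}=\delta_{ij}+O(|x|^{-\tau})$ for some $\tau>\frac{m-2}{2}$, with the corresponding decay of all derivatives.

The domain $\Omega$ may be the star itself, in which case the density may jump at $\Sigma$. It may also be a larger region containing the fluid.

**Theorem 1.2.** *Let $(M,g,u)$ be an isolated static body of dimension $m\ge3$. Assume that (1.2) and (E) hold on $\Omega$. Then $M$ is diffeomorphic to $\mathbb R^m$, $\Omega$ is a ball, and $g$ is a radial multiple of the Euclidean metric. Moreover, $u$ is radial and $(E,g)$ is an exterior Schwarzschild region.*

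**Remark 1.3.** For $m=3$ this is essentially the theorem of Avez and Künzle; the new content lies in $m\ge4$. Under (E), the traceless second fundamental form of each level set has constant norm. On a $2$-sphere it must then vanish, by the Poincaré–Hopf theorem. In higher dimensions there is no such obstruction, as foliations by Berger spheres show.

**Corollary 1.4.** *Let $(M,g,u)$ be a smooth complete SPFST with one asymptotically flat end, on which $u\to1$. Suppose that $\mu$ and $p$ have compact support, (1.2) holds and $u$ is non-constant. If a compact group of isometries preserves $u$ and acts with cohomogeneity one, then the solution is spherically symmetric.*

For instance, there are no such stars on $\mathbb{CP}^k$, $\mathbb{HP}^k$ $(k\ge2)$ or the Cayley plane with a point removed, whatever the equation of state.

We say that a smooth SPFST is *asymptotically anti-de Sitter with round infinity* if:

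- $M$ is the interior of a compact manifold $\overline M$, and $1/u$ extends to a smooth defining function of $\partial\overline M$;
- $\bar g=u^{-2}g$ extends to a smooth metric on $\overline M$ whose boundary is the unit round sphere;
- $p\ge0$ near $\partial\overline M$.

The last condition holds when the space-time is vacuum near infinity with negative cosmological constant.

**Theorem 1.5.** *Let $(M,g,u)$ be an asymptotically anti-de Sitter SPFST with round infinity, of dimension $m\ge3$. If (1.2) and (E) hold on $M$, then $M$ is an open ball, $g$ is a radial multiple of the Euclidean metric, and $u$ is radial.*

With $f=-\log u$, equation (1.1) i) becomes the case $\eta=1$ of the Einstein-type equation

$$
\operatorname{Ric}+\operatorname{Hess}(f)-\eta\,df\otimes df=\lambda g,\qquad \eta\in\mathbb R,\quad \lambda\in C^\infty(M). \tag{1.3}
$$

The method also applies to (1.3), and gives the following result for manifolds with boundary.

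**Theorem 1.6.** *Let $(\Omega,g)$ be a compact connected manifold of dimension $m\ge3$ whose boundary $\Sigma$ is isometric to a round sphere. Let $f$ solve (1.3) with $\eta>-\frac1{m-2}$. Assume that:*

- *$f$ is constant on $\Sigma$ and $f>f|_\Sigma$ in the interior;*
- *$f$ has no critical points in $\{f<\max f\}$, and $\nabla f$ is an eigenvector of $\operatorname{Ric}$ there;*
- *in the metric $e^{-\frac{2}{m-2}f}g$, both the outward mean curvature of $\Sigma$ and the normal–normal component of the Einstein tensor along $\Sigma$ are positive.*

*Then $\Omega$ is a ball, $g$ is a radial multiple of the Euclidean metric, and $f$ is radial.*

## 1.2. Some Remarks on the Motivations and on the Method

In more than three space dimensions, a static field can break spherical symmetry through the shear of its equipotentials while its strength stays constant on each of them. This has no Newtonian counterpart, so it is a natural place to look for non-spherical stars. Our results exclude it for fields of any strength.

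The general strategy, a conformal deformation followed by the positive mass theorem, is that of [9, 5, 15, 16]. The new point is the choice of the deformation. We do not build it from a spherical model or from an equation of state. Instead, we use the Gauss equation to attach to each level set a *reduced mean curvature* $H_*$, and we deform along the normal direction by $H-H_*$. All matter terms then cancel, and only a positive multiple of the squared shear remains.

The evolution law of $H_*$ is related to Böhm's Lyapunov function for Einstein metrics of cohomogeneity one [6]. Absorbing a divergence into the conformal Laplacian is an idea of Schoen and Yau [23], and the integration up to the cut locus follows Heintze and Karcher [11].

# Chapter 2. Preliminaries

We set
$$
n=m-1,\qquad c=\frac{4n}{n-1}.
$$
Mean curvatures are not normalized, so the unit sphere of $\mathbb R^m$ has outward mean curvature $n$.

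## 2.1. A Conformal Change of Metric

Given a solution of (1.3), let $v=-f$ and $\tilde g=e^{\frac{2}{m-2}v}g$. The transformation law of the Ricci tensor gives
$$
\widetilde{\operatorname{Ric}}=\kappa\,dv\otimes dv-b\,\tilde g,\qquad \kappa=\eta+\frac1{m-2}, \tag{2.1}
$$
where
$$
b=-e^{\frac{2}{m-2}f}\left(\lambda+\frac{\Delta f-|\nabla f|^2}{m-2}\right).
$$
For an SPFST we have $v=\log u$, and (1.1) yields
$$
\kappa=\frac n{n-1},\qquad b=\frac{2p}{m-2}\,u^{-\frac2{m-2}},\qquad \tilde\Delta v=u^{-\frac2{m-2}}\,\frac{\Delta u}{u}. \tag{2.2}
$$
We define the smooth functions
$$
a=\kappa|dv|^2_{\tilde g}\ge0,\qquad P=a+(n-1)b .
$$
Tracing (2.1) gives
$$
\tilde S=a-(n+1)b. \tag{2.3}
$$

Finally, (1.3) implies
$$
\tfrac12\nabla|\nabla f|^2=(\lambda+\eta|\nabla f|^2)\nabla f-\operatorname{Ric}(\nabla f,\cdot)^\sharp .
$$
Hence (E) is equivalent to the local constancy of $|dv|_{\tilde g}$ on the regular level sets of $v$.

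## 2.2. The Level Sets of the Potential

In this section $\Omega$ is compact and connected, with connected boundary $\Sigma$ on which $v$ is constant.

**Lemma 2.1.** *Let $(\Omega,g,u)$ solve (1.1) with $u$ non-constant, and assume (1.2) and (E). Then $u<u|_\Sigma$ in the interior, and $u$ has no critical points in $\{u>\min u\}$.*

*Proof.* By (1.2), $u$ is subharmonic. So $u<t:=u|_\Sigma$ in the interior, and $du\ne0$ on $\Sigma$ by Hopf's lemma.

Let $t_1<t$ be the least number such that every value in $(t_1,t]$ is regular. The gradient flow identifies $\{u>t_1\}$ with $(t_1,t]\times\Sigma$. The level sets in this region are therefore connected, and $|\nabla u|$ is a function of $u$ there.

Suppose that $t_1>\min u$. Apply Hopf's lemma on a ball contained in $\{u<t_1\}$ and touching its boundary. This gives a point where $u=t_1$ and $du\neq0$. Hence $|\nabla u|$ has a positive limit as $u\downarrow t_1$, and the closure of $\{u>t_1\}$ contains no critical point.

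A critical point on the level $t_1$ is then a local maximum, so $u$ is constant near it. The set of such points is thus open and closed, and hence empty. Therefore $t_1$ is a regular value, and by compactness so are all nearby values. This contradicts the choice of $t_1$. $\square$

Let $s$ be the $\tilde g$-distance from $\Sigma$. Let $\Omega^\circ$ be the complement in $\Omega$ of the cut locus of $\Sigma$. It is relatively open and has full measure, and $s$ is smooth on it. On $\Omega^\circ$ we set $\nu=-\tilde\nabla s$, which is the outward unit normal along $\Sigma$.

**Lemma 2.2.** *Assume that $v<v|_\Sigma$ in the interior, that $v$ has no critical points in $\{v>\min v\}$, and that (E) holds. Then $dv\wedge ds=0$ on $\Omega^\circ$. Consequently*
$$
\widetilde{\operatorname{Ric}}=a\,\nu^\flat\otimes\nu^\flat-b\,\tilde g\qquad\text{on }\Omega^\circ. \tag{2.4}
$$

*Proof.* As above, the level sets in $\{v>\min v\}$ are connected, so $|dv|_{\tilde g}=\omega(v)$ for a positive function $\omega$. On this region consider
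$$
s_0=\int_v^{v|_\Sigma}\frac{dt}{\omega(t)} .
$$
It has unit gradient, so every curve from $x$ to $\Sigma$ has length at least $s_0(x)$. The gradient line of $v$ through $x$ has exactly this length. Thus $s=s_0$ is a function of $v$ on this region. On the remaining set $\{v=\min v\}$ we have $dv=0$. $\square$

No regularity of the minimum set of $v$ is needed.

## 2.3. A Consequence of the Positive Mass Theorem

We use the following form of the positive mass theorem.

**Theorem 2.3** ([18, 17]). *Let a complete asymptotically flat manifold with one end be obtained by gluing a smooth compact piece and a smooth exterior piece along isometric boundaries. Suppose that both pieces are scalar-flat and that the two mean curvatures agree. Then the ADM mass is non-negative, and it vanishes only if the manifold is isometric to Euclidean space.*

The proofs in [18, 17] reduce this statement to the smooth positive mass theorem. The latter is proved in [22] for $m\le7$, in [25] for spin manifolds, and in [24, 8] in every dimension.

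**Lemma 2.4.** *Let $(\Omega,g_-)$ be compact and connected. Let $(E,g_+)$ be connected, scalar-flat and asymptotically flat, with one end and zero mass. Suppose that they have the same boundary $\Sigma$ with the same induced metric. Denote by $H_\pm$ the mean curvatures with respect to the normal $\nu$ pointing from $\Omega$ to $E$. Assume that*
$$
\mathcal E(\xi):=\int_\Omega\left(c|\nabla\xi|^2+S_{g_-}\xi^2\right)+2\int_\Sigma(H_--H_+)\xi^2\ \ge0
$$
*for all $\xi\in C^\infty(\Omega)$. Then there is a positive $\psi\in C^\infty(\Omega)$ such that $\psi=1$ on $\Sigma$, $\mathcal E(\psi)=0$, and*
$$
(\Omega,\psi^{\frac4{m-2}}g_-)\cup_\Sigma(E,g_+)
$$
*is isometric to $\mathbb R^m$.*

*Proof.* Let $\mathcal H$ be the completion, in the Dirichlet norm, of the compactly supported Lipschitz functions on $\Omega\cup_\Sigma E$. Set
$$
\mathcal F(\xi)=\mathcal E(\xi)+c\int_E|\nabla\xi|^2 .
$$
On $\mathcal H$, this form is non-negative and is a compact perturbation of $c$ times the squared norm.

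Suppose that $\xi\in\mathcal H$ and $\mathcal F(\xi)=0$. Then $\xi=0$ on $E$, and $|\xi|$ minimizes $\mathcal E$ on $H^1(\Omega)$. So $|\xi|$ is a non-negative solution of $-c\Delta|\xi|+S_{g_-}|\xi|=0$ with a homogeneous Robin condition. Since it vanishes on $\Sigma$, so does its normal derivative, and Hopf's lemma gives $\xi\equiv0$. Hence $\mathcal F$ is coercive on $\mathcal H$.

It follows that $\mathcal F$ has a unique minimizer $\psi$ on $1+\mathcal H$. Since $|\psi|$ is also a minimizer, $\psi\ge0$. By elliptic regularity for transmission problems, $\psi$ is smooth up to $\Sigma$ from both sides. It solves
$$
-c\Delta\psi+S_{g_-}\psi=0\ \text{ on }\Omega,\qquad \Delta\psi=0\ \text{ on }E,
$$
$$
\tfrac c2\,\partial_\nu\psi_-+H_-\psi=\tfrac c2\,\partial_\nu\psi_++H_+\psi\ \text{ on }\Sigma .
$$
The strong maximum principle and Hopf's lemma, applied on both sides, give $\psi>0$.

The metrics $\psi^{4/(m-2)}g_\pm$ are therefore scalar-flat, and their mean curvatures agree on $\Sigma$. Write $\psi=1+C|x|^{2-m}+o(|x|^{2-m})$ at infinity. Since $g_+$ has zero mass, the new metric has mass $2C$. Integration by parts gives
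$$
0\le\mathcal F(\psi)=-c\,(m-2)\,|\mathbb S^{m-1}|\,C .
$$
By Theorem 2.3, $C=0$ and the new metric is Euclidean. Then $\mathcal F(\psi)=0$, so $\psi\equiv1$ on $E$ and $\mathcal E(\psi)=0$. $\square$

# Chapter 3. An Integral Inequality for the Conformal Laplacian

In this chapter we assume the hypotheses of Lemma 2.2, and every operation refers to $\tilde g$. On $\Omega^\circ$, let $A$ be the second fundamental form of the level sets of $s$ with respect to $\nu$. Let $\mathring A$ be its traceless part and $H=\operatorname{div}\nu$. A prime denotes differentiation along $\nu$.

## 3.1. The Reduced Mean Curvature

By (2.3) and (2.4), the Einstein tensor is
$$
\tilde G=a\,\nu^\flat\otimes\nu^\flat-\tfrac12\big(a-(n-1)b\big)\tilde g ,
$$
so that $P=2\tilde G(\nu,\nu)$. The normal component of $\operatorname{div}\tilde G=0$ and the traced Riccati equation read
$$
P'=-2Ha,\qquad H'=-\frac{H^2}{n}-|\mathring A|^2-a+b. \tag{3.1}
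$$
Define
$$
Z=H^2-\frac n{n-1}P .
$$
If $S_\Sigma$ is the scalar curvature of $\Sigma$, the Gauss equation gives
$$
Z=\frac n{n-1}\left(S_\Sigma+|\mathring A|^2\right)\qquad\text{on }\Sigma. \tag{3.2}
$$

**Lemma 3.1.** *We have*
$$
Z'=-2H\left(\frac Zn+|\mathring A|^2\right). \tag{3.3}
$$
*If $H$, $P$ and $Z$ are positive on $\Sigma$, then they are positive on $\Omega^\circ$.*

*Proof.* By (3.1),
$$
Z'=2HH'+\frac{2n}{n-1}Ha=2H\left(-\frac{H^2}n-|\mathring A|^2+\frac a{n-1}+b\right).
$$
Since $\frac a{n-1}+b=\frac P{n-1}$, this is (3.3).

Now follow a normal geodesic inwards from $\Sigma$, that is, in the direction $-\nu$. As long as $H$ and $Z$ are positive, (3.1) and (3.3) show that $P$ and $Z$ do not decrease. Hence neither does $H^2=Z+\frac n{n-1}P$. So none of the three functions can reach zero. $\square$

From now on we assume that
$$
H>0,\qquad P>0,\qquad Z>0\qquad\text{on }\Sigma. \tag{3.4}
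$$
We call $H_*=\sqrt Z$ the *reduced mean curvature*, and we set
$$
X=(H-H_*)\,\nu .
$$
Then
$$
0<H-H_*\le\sqrt{\tfrac n{n-1}P}\qquad\text{on }\Omega^\circ. \tag{3.5}
$$
In particular $X$ is bounded, although $H$ may blow up at the cut locus.

**Proposition 3.2.** *On $\Omega^\circ$ we have*
$$
\tilde S+2\operatorname{div}X-\frac4c|X|^2=2\,\frac{H-H_*}{H_*}\,|\mathring A|^2. \tag{3.6}
$$

*Proof.* Equation (3.3) gives
$$
H_*'=-\frac{HH_*}{n}-\frac H{H_*}|\mathring A|^2 .
$$
Together with (3.1), this yields
$$
\begin{aligned}
2\operatorname{div}X&=2H'-2H_*'+2H(H-H_*)\\
&=2\,\frac{n-1}n\,H(H-H_*)-2a+2b+2\,\frac{H-H_*}{H_*}|\mathring A|^2 .
\end{aligned}
$$
Since $\frac4c=\frac{n-1}n$, we have
$$
2\,\frac{n-1}nH(H-H_*)-\frac4c|X|^2=\frac{n-1}n\,(H^2-H_*^2)=P .
$$
Finally, (2.3) gives $\tilde S-2a+2b+P=0$. Adding these relations proves (3.6). $\square$

## 3.2. The Inequality and its Equality Case

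For $\zeta\in C^\infty(\Omega)$, set
$$
\mathcal R_\Omega(\zeta)=\int_{\Omega^\circ}\left(c\left|\nabla\zeta+\tfrac2c\,\zeta X\right|^2+2\,\frac{H-H_*}{H_*}|\mathring A|^2\zeta^2\right)\ \ge0 .
$$

**Proposition 3.3.** *Under (3.4), every $\zeta\in C^\infty(\Omega)$ satisfies*
$$
\int_\Omega\left(c|\nabla\zeta|^2+\tilde S\zeta^2\right)+2\int_\Sigma(H-H_*)\zeta^2\ \ge\ \mathcal R_\Omega(\zeta). \tag{3.7}
$$

*Proof.* Multiplying (3.6) by $\zeta^2$ and completing the square, we get
$$
c|\nabla\zeta|^2+\tilde S\zeta^2+2\operatorname{div}(\zeta^2X)
=c\left|\nabla\zeta+\tfrac2c\zeta X\right|^2+2\,\frac{H-H_*}{H_*}|\mathring A|^2\zeta^2. \tag{3.8}
$$
Parametrize $\Omega^\circ$ by $(x,s)\mapsto\exp_x(-s\nu)$, where $x\in\Sigma$ and $s$ is less than the cut distance of $x$. Let $J>0$ be the Jacobian of this map. For every $s_1$ below the cut distance,
$$
\begin{aligned}
\int_0^{s_1}\operatorname{div}(\zeta^2X)\,J\,ds
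&=\big(\zeta^2(H-H_*)\big)(x,0)-\big(\zeta^2(H-H_*)J\big)(x,s_1)\\
&\le\big(\zeta^2(H-H_*)\big)(x,0),
\end{aligned}
$$
by (3.5).

Integrate (3.8) along each geodesic and let $s_1$ tend to the cut distance. The right-hand side is non-negative, so monotone convergence applies. Integrating over $\Sigma$ then gives (3.7). $\square$

**Proposition 3.4.** *Assume (3.4). Let $\zeta\in C^\infty(\Omega)$ be positive with $\mathcal R_\Omega(\zeta)=0$, and suppose that $(\Omega,\zeta^{\frac4{m-2}}\tilde g)$ is isometric to a domain of $\mathbb R^m$. Then this domain is a ball, and $\zeta$ and $v$ are radial.*

*Proof.* Since $H>H_*$, on $\Omega^\circ$ we have $\mathring A=0$, and $\nabla\zeta$ is parallel to $\nu$. Umbilicity is conformally invariant. So $\Sigma$ is a closed, connected, totally umbilical hypersurface of $\mathbb R^m$, that is, a round sphere, and $\Omega$ is the ball it bounds.

The integral curves of $\nu$ are $\tilde g$-geodesics, and the gradient of the conformal factor is tangent to them. Hence they are also Euclidean geodesics, up to parametrization. They meet $\Sigma$ orthogonally, so they are radial segments.

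Both $\nabla\zeta$ and $\nabla v$ are therefore radial on the dense set $\Omega^\circ$. By continuity, the angular derivatives of $\zeta$ and $v$ vanish everywhere. $\square$

# Chapter 4. Proof of the Main Results

## 4.1. The Asymptotically Flat Case

Let $(M,g,u)$ be as in Theorem 1.2. The function $u$ is not constant on $\Omega$. Otherwise it would be harmonic on $E$, with zero normal derivative on $\Sigma$ and limit $1$ at infinity, and hence constant on $M$.

Thus Lemmas 2.1 and 2.2 apply, and $\partial_\nu u>0$ on $\Sigma$. The maximum principle gives $u<1$ on $E$. By the standard expansion of harmonic functions on an asymptotically flat end [3],
$$
u=1-\mathfrak m|x|^{2-m}+O(|x|^{2-m-\varepsilon}) \tag{4.1}
$$
for some $\varepsilon>0$, and this expansion can be differentiated. The flux of $\nabla u$ through $\Sigma$ is positive, so $\mathfrak m>0$.

We work with $\tilde g$. By (2.2), on $E$ we have
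$$
\Delta v=0,\qquad \widetilde{\operatorname{Ric}}=\kappa\,dv\otimes dv,\qquad \kappa=\frac n{n-1}. \tag{4.2}
$$
Introduce the positive constants
$$
T=-v|_\Sigma,\qquad \ell=\kappa\,|dv|\big|_\Sigma .
$$
The induced metric and the second fundamental form of $\Sigma$ agree from the two sides. By the Gauss equation, so does $P$. Since $b=0$ on $E$, we obtain
$$
\frac n{n-1}P=\ell^2\qquad\text{on }\Sigma. \tag{4.3}
$$

Near $\Sigma$ in $\Omega$, the pressure is constant on the level sets of $u$, by (1.1) iii). So $a>0$ and $P$ depend only on $s$ there. The first equation in (3.1) then shows that $H$ is constant on $\Sigma$.

The next estimate is of the type introduced by Robinson [20]; see [1] for higher dimensions. We include the proof.

**Lemma 4.1.** *On $\Sigma$ we have $H\ge\ell\coth T$.*

*Proof.* On $E$, let $W=|dv|^2$ and $\beta=\frac{n-1}{2n}$. By (4.2), Bochner's formula and the refined Kato inequality give
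$$
\Delta W=2|\operatorname{Hess}(v)|^2+2\kappa W^2,\qquad 2W|\operatorname{Hess}(v)|^2\ge(1-\beta)|\nabla W|^2 .
$$
Since $2\beta\kappa=1$, for $\delta>0$ the function $w_\delta=(W+\delta)^\beta$ satisfies
$$
\Delta w_\delta\ge(W+\delta)^{\beta-1}W^2 .
$$
The positive function $y=\sinh(-v)$ solves $\Delta y=Wy$. Hence
$$
\operatorname{div}(y\nabla w_\delta-w_\delta\nabla y)\ge-\delta\,y\,W^\beta .
$$

Integrate between $\Sigma$ and a large coordinate sphere $\{|x|=R\}$; note that $W>0$ on both. Let $\delta\to0$ and write $w=W^\beta$. By (4.1), the flux through the coordinate sphere is $O(R^{2-m})$. Letting $R\to\infty$, we find
$$
\int_\Sigma(y\,\partial_\nu w-w\,\partial_\nu y)\le0 .
$$
Since $v$ is harmonic on $E$ and constant on $\Sigma$,
$$
\partial_\nu w=-\frac{H}{\kappa}\,w,\qquad \partial_\nu y=-|dv|\cosh T\qquad\text{on }\Sigma .
$$
The integrand is therefore constant, and the inequality becomes $H\sinh T\ge\ell\cosh T$. $\square$

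*Proof (of Theorem 1.2).* We proceed in three steps.

**Step 1. The boundary term.** By (4.3) and Lemma 4.1,
$$
Z=H^2-\ell^2\ge\frac{\ell^2}{\sinh^2T}>0\qquad\text{on }\Sigma,
$$
so (3.4) holds. The function $H\mapsto H-\sqrt{H^2-\ell^2}$ is decreasing. Hence
$$
H-H_*\le\ell\left(\coth T-\frac1{\sinh T}\right)=\ell\tanh\frac T2\qquad\text{on }\Sigma. \tag{4.4}
$$

**Step 2. The exterior metric.** On $E$ define
$$
\chi=\frac{\cosh(v/2)}{\cosh(T/2)},\qquad g_+=\chi^{\frac4{m-2}}\,\tilde g .
$$
Then $\chi=1$ on $\Sigma$. By (4.2), $c\Delta\chi=\kappa W\chi=\tilde S\chi$, so $g_+$ is scalar-flat. The mean curvature of $\Sigma$ in this metric is
$$
H_+=H+\frac c2\,\partial_\nu\chi=H-\ell\tanh\frac T2. \tag{4.5}
$$

After a constant rescaling of the coordinates, $g_+$ is asymptotically flat. By (4.1) and (4.2), its Ricci tensor is $O(|x|^{2-2m})$. The ADM mass is a constant multiple of the limit of
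$$
\int_{|x|=R}G_{g_+}(x,\nu),
$$
where $G_{g_+}$ is the Einstein tensor; see [19]. This integral is $O(R^{2-m})$, so $g_+$ has zero mass.

**Step 3. Conclusion.** Take $g_-=\tilde g$ on $\Omega$, so that $H_-=H$. By (4.4), (4.5) and Proposition 3.3,
$$
\mathcal E(\xi)\ge\mathcal R_\Omega(\xi)\ge0\qquad\text{for all }\xi\in C^\infty(\Omega).
$$
Lemma 2.4 provides $\psi>0$ with $\mathcal E(\psi)=0$ such that $\psi^{4/(m-2)}\tilde g$ and $g_+$ glue to the Euclidean metric. In particular $\mathcal R_\Omega(\psi)=0$. By Proposition 3.4, $\Omega$ is a ball on which $\psi$ and $u$ are radial.

On $E$, the flat metric $g_+$ is a constant multiple of $\left(\frac{1+u}2\right)^{4/(m-2)}g$. Since $g$ is scalar-flat there, $\frac2{1+u}$ is harmonic in the Euclidean sense. It is constant on the round sphere $\Sigma$ and tends to $1$ at infinity. It therefore equals $1+C|x|^{2-m}$ for some $C>0$, and $(E,g)$ is an exterior Schwarzschild region. $\square$

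*Proof (of Corollary 1.4).* The functions $u$ and $|\nabla u|^2$ are invariant, and the principal orbits are hypersurfaces. So $du\wedge d|\nabla u|^2=0$ on a dense set, and hence everywhere. This is (E).

Since $u$ is subharmonic and non-constant, we have $u<1$, and (4.1) holds with $\mathfrak m>0$. For $t$ close to $1$, the set $\Omega=\{u\le t\}$ is a compact connected domain with connected boundary, and it contains the fluid. Theorem 1.2 now applies. $\square$

## 4.2. The Asymptotically Anti-de Sitter Case

*Proof (of Theorem 1.5).* For large $t$, the set $\Omega_t=\{u\le t\}$ is compact and connected, and its boundary $\Sigma_t$ is a regular level set diffeomorphic to $\mathbb S^n$. Lemmas 2.1 and 2.2 apply to $\Omega_t$. Write
$$
\tilde g=\Theta^2\bar g,\qquad \Theta=u^{\frac n{n-1}},
$$
and let bars denote quantities computed with $\bar g$.

**Step 1. Condition (3.4) holds on $\Sigma_t$ for large $t$.** We have $P>0$, because $a>0$ and $p\ge0$ there. Next,
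$$
\Theta H=\bar H+\frac{n^2}{n-1}\,\partial_{\bar\nu}\log u\ \longrightarrow\ +\infty ,
$$
because $1/u$ is a defining function. Finally, $\Theta$ is constant on $\Sigma_t$, so (3.2) gives
$$
\Theta^2Z\ge\frac n{n-1}\,\bar S_{\Sigma_t}\ \longrightarrow\ n^2 \tag{4.6}
$$
uniformly as $t\to\infty$.

**Step 2. Passing to the limit.** Given $\xi\in C^\infty(\overline M)$, put $\zeta=\Theta^{-\frac{m-2}2}\xi$. The expression $\int(c|\nabla\zeta|^2+S\zeta^2)+2\int H\zeta^2$ is conformally covariant. Hence (3.7) becomes
$$
\int_{\Omega_t}\left(c|\bar\nabla\xi|^2+\bar S\xi^2\right)d\bar V+2\int_{\Sigma_t}\left(\bar H-\Theta H_*\right)\xi^2\,d\bar A\ \ge\ \mathcal R_{\Omega_t}(\zeta).
$$
For $t'>t$, the distances from $\Sigma_{t'}$ and from $\Sigma_t$ differ by a constant on $\Omega_t$. So $\mathcal R_{\Omega_t}(\zeta)$ is non-decreasing in $t$. Using (4.6), we obtain, for every fixed large $t$,
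$$
\int_{\overline M}\left(c|\bar\nabla\xi|^2+\bar S\xi^2\right)d\bar V+2\int_{\partial\overline M}(\bar H-n)\,\xi^2\,d\bar A\ \ge\ \mathcal R_{\Omega_t}(\zeta)\ge0. \tag{4.7}
$$

**Step 3. Conclusion.** Apply Lemma 2.4 to $(\overline M,\bar g)$ and the exterior of the Euclidean unit ball. The left-hand side of (4.7) is exactly $\mathcal E(\xi)$. We get $\psi>0$ such that $\mathcal E(\psi)=0$ and $\psi^{4/(m-2)}\bar g$ is the metric of the Euclidean unit ball.

By (4.7), the function $\zeta=\Theta^{-(m-2)/2}\psi$ satisfies $\mathcal R_{\Omega_t}(\zeta)=0$ for all large $t$. By Proposition 3.4, each $\Omega_t$ is a ball on which $u$ and $\zeta$ are radial. These balls are concentric, because the boundary of a smaller one is a level set of $u$ in a larger one. They exhaust $M$, which completes the proof. $\square$

## 4.3. The Boundary Case

*Proof (of Theorem 1.6).* We have $\kappa>0$, and Lemma 2.2 applies to $v=-f$. After adding a constant to $f$, we may assume that $(\Sigma,\tilde g)$ is the unit sphere.

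By hypothesis, $H>0$ and $P=2\tilde G(\nu,\nu)>0$ on $\Sigma$. Equation (3.2) gives $Z\ge n^2$. Thus (3.4) holds and $H_*\ge n$ on $\Sigma$.

Glue $(\Omega,\tilde g)$ to the exterior of the Euclidean unit ball. Proposition 3.3 gives $\mathcal E\ge\mathcal R_\Omega\ge0$. The conclusion follows from Lemma 2.4 and Proposition 3.4. $\square$

## 4.4. Some Remarks on the Assumptions

**Remark 4.2.** The roundness of infinity cannot be removed from Theorem 1.5. Consider the Horowitz–Myers soliton [12]:
$$
g=\frac{dr^2}{V}+V\,d\theta^2+r^2g_{\mathbb T^{m-2}},\qquad V=r^2(1-r^{-m}),\qquad u=r\ge1,
$$
where $\theta$ has period $4\pi/m$. It solves (1.1) with $p=-\mu=\frac{m(m-1)}2$, so (1.2) holds. It also satisfies (E), since $|\nabla u|^2=V(u)$. Its level sets, however, are not umbilical. In particular, no local argument can derive a warped product structure from (E) alone.

**Remark 4.3.** Condition (E) is what makes the gradient lines of $u$ geodesics. Without it, the second equation in (3.1), written for the level sets of $u$, acquires the divergence of the curvature vector of these lines. After integration by parts, this produces in (3.7) a term pairing the tangential gradients of $H$ and $|\nabla u|$. We do not know how to control that term in general.

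# Bibliography

[1] V. Agostiniani and L. Mazzieri, *On the geometry of the level sets of bounded static potentials*, Comm. Math. Phys. 355 (2017).

[2] A. Avez, *Le $ds^2$ de Schwarzschild parmi les $ds^2$ stationnaires*, Ann. Inst. H. Poincaré A 1 (1964).

[3] R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986).

[4] R. Beig and B. Schmidt, *Time-independent gravitational fields*, arXiv:gr-qc/0005047.

[5] R. Beig and W. Simon, *On the uniqueness of static perfect-fluid solutions in general relativity*, Comm. Math. Phys. 144 (1992).

[6] C. Böhm, *Non-compact cohomogeneity one Einstein manifolds*, Bull. Soc. Math. France 127 (1999).

[7] L. Branca, G. Colombo, P. Mastrolia, F. Mastropietro and M. Rigoli, *On the geometry of $\varphi$-static perfect fluid space-times*, arXiv preprint (2025).

[8] S. Brendle and Y. Wang, *A dimension descent scheme for the positive mass theorem in arbitrary dimension*, arXiv:2604.08473.

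[9] G. L. Bunting and A. K. M. Masood-ul-Alam, *Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time*, Gen. Relativity Gravitation 19 (1987).

[10] F. Coutinho, B. Leandro and H. F. S. Reis, *On the fluid ball conjecture*, arXiv:2004.14240.

[11] E. Heintze and H. Karcher, *A general comparison theorem with applications to volume estimates for submanifolds*, Ann. Sci. École Norm. Sup. 11 (1978).

[12] G. T. Horowitz and R. C. Myers, *AdS/CFT correspondence and a new positive energy conjecture for general relativity*, Phys. Rev. D 59 (1998).

[13] O. Kobayashi and M. Obata, *Conformally-flatness and static space-time*, in Manifolds and Lie Groups, Birkhäuser, 1981.

[14] H. P. Künzle, *On the spherical symmetry of a static perfect fluid*, Comm. Math. Phys. 20 (1971).

[15] L. Lindblom and A. K. M. Masood-ul-Alam, *On the spherical symmetry of static stellar models*, Comm. Math. Phys. 162 (1994).

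[16] A. K. M. Masood-ul-Alam, *Proof that static stellar models are spherical*, Gen. Relativity Gravitation 39 (2007).

[17] D. McFeron and G. Székelyhidi, *On the positive mass theorem for manifolds with corners*, Comm. Math. Phys. 313 (2012).

[18] P. Miao, *Positive mass theorem on manifolds admitting corners along a hypersurface*, Adv. Theor. Math. Phys. 6 (2002).

[19] P. Miao and L.-F. Tam, *Evaluation of the ADM mass and center of mass via the Ricci tensor*, Proc. Amer. Math. Soc. 144 (2016).

[20] D. C. Robinson, *A simple proof of the generalization of Israel's theorem*, Gen. Relativity Gravitation 8 (1977).

[21] M. Rogatko, *Matter outside a static higher-dimensional black hole*, arXiv:1209.3478.

[22] R. Schoen and S.-T. Yau, *On the proof of the positive mass conjecture in general relativity*, Comm. Math. Phys. 65 (1979); R. Schoen, *Variational theory for the total scalar curvature functional for Riemannian metrics and related topics*, Lecture Notes in Math. 1365, Springer, 1989.

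[23] R. Schoen and S.-T. Yau, *Proof of the positive mass theorem. II*, Comm. Math. Phys. 79 (1981).

[24] R. Schoen and S.-T. Yau, *Positive scalar curvature and minimal hypersurface singularities*, Surveys in Differential Geometry 24, International Press, 2022.

[25] E. Witten, *A new proof of the positive energy theorem*, Comm. Math. Phys. 80 (1981).
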